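# Admissibility of Invariant Tests in an Instrumental Variables Regression with Heteroskedastic and Autocorrelated Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Moreira, Sharifvaghefi, and Ridder show that their conditional integrated likelihood (CIL) test is invariant and is a limit of weighted-average power tests. This paper proves that the CIL test is admissible among all tests, for every number of instruments $k\ge2$, every error variance, and every level. It is also the unique similar test that maximizes average power under its own improper weight. Admissibility does not follow from the two properties known before. The conditional likelihood ratio (CLR) test shares both, yet for $k\ge3$ it is inadmissible outside an explicit null set of variance matrices. For $k\ge4$, the Anderson-Rubin test is also inadmissible for almost every variance matrix.

## 1 Introduction

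When instrumental variables (IVs) may be weak, conventional tests for a structural coefficient can reject a true null far too often. Conditioning on a statistic that is sufficient for the first stage restores the correct size (Moreira, 2003). This produces many similar tests, and with more than one instrument none of them is uniformly most powerful. A minimal requirement for choosing among them is admissibility: no other test of the same level should have at least as much power everywhere and more somewhere.

Moreira, Sharifvaghefi, and Ridder (arXiv:1705.00231; MSR hereafter) find the symmetries of the IV model with heteroskedastic and autocorrelated (HAC) errors and use them to construct the CIL test. Their Theorem 3 states that this test is invariant and is a limit of weighted-average power (WAP) tests. The weight is improper and the group is not amenable, so admissibility is not automatic. MSR defer that question to separate work, and I know of no published answer.

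Earlier admissibility results concern proper weights. Chernozhukov, Hansen, and Jansson (2009) prove that WAP similar tests, including the Anderson-Rubin (AR) test, are admissible in the homoskedastic model. For the CLR test, they show that it is a limit of such tests. Moreira and Moreira (2013, 2019) obtain admissibility of WAP similar and WAP unbiased tests. Montiel Olea (2020) shows that constrained WAP maximization is essentially necessary for a similar test to be admissible. Andrews (2016) proves admissibility results in the conditional problem. More recently, Moreira, Ridder, and Sharifvaghefi (2026) show that the power-size gap of the CLR test tends to one whenever that of any test can. None of these results decides whether the CIL or CLR test is admissible.

Theorem 1 settles the question for the CIL test with no restriction on the design. It also replaces the limiting statement of MSR with an exact optimality identity. The proof uses the method of Blyth (1951).

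Theorem 2 shows that the answer is different for the main competitor. With three or more instruments, under one explicit condition on the variance, there is a similar test with strictly more power than the CLR test at every alternative with relevant instruments. For heteroskedastic errors without a Kronecker product variance, the condition holds at all null values except at most two. I do not settle admissibility of the CLR test for $k=2$, or when the condition fails, as it does with homoskedastic errors.

Section 2 sets up the model and the tests. Section 3 gives the optimality theory for the CIL test. Section 4 states the inadmissibility results, and Section 5 presents the more technical tools behind them. Section 6 concludes. The appendix contains the proofs.

## 2 The IV Model and Statistics

### 2.1 The HAC-IV model

Let $Y$ be the $n\times2$ matrix of endogenous variables and $Z$ the $n\times k$ matrix of instruments, with covariates partialled out. As in MSR, the data are $R=(Z'Z)^{-1/2}Z'Y$, where
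$$vec(R)\sim N(a\otimes\mu,\Sigma),\qquad a=(\beta,1)',\quad\mu\in\mathbb R^k,$$
and $\Sigma$ is known and positive definite. We test $\beta=\beta_0$ against $\beta\ne\beta_0$ at level $\alpha\in(0,1)$.

Put $\Delta=\beta-\beta_0$. Subtracting $\beta_0$ times the second column of $R$ from the first gives $R_0=[R_1:R_2]$, with mean $[\Delta\mu:\mu]$ and variance $\Sigma_0$. Write $\Sigma_{ij}$ and $\Sigma^{ij}$ for the $k\times k$ blocks of $\Sigma_0$ and $\Sigma_0^{-1}$. Define
$$\binom xy=\Sigma_0^{-1}vec(R_0),\qquad W(\Delta)=\Delta^2\Sigma^{11}+\Delta(\Sigma^{12}+\Sigma^{21})+\Sigma^{22}.$$
If $f_0$ is the density of $(x,y)$ at $\mu=0$, its density at $(\Delta,\mu)$ is
$$f_0(x,y)\exp\{\mu'(\Delta x+y)-\mu'W(\Delta)\mu/2\}.\tag{1}$$

The statistics $S=\Sigma_{11}^{-1/2}R_1$ and $T=(\Sigma^{22})^{-1/2}y$ are one-to-one with the data. They are independent and normal with identity variance, and
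$$ES=\Delta\Sigma_{11}^{-1/2}\mu,\qquad ET=(\Sigma^{22})^{-1/2}(\Delta\Sigma^{21}+\Sigma^{22})\mu.\tag{2}$$
Under the null, $S$ has the standard normal density $f_S$, and $T$ is complete and sufficient.

### 2.2 Similar Tests

A test is a measurable function $\phi$ of the data with values in $[0,1]$. It is similar if $E_{0,\mu}\phi=\alpha$ for all $\mu$. By completeness, this is equivalent to $\int\phi(s,t)f_S(s)\,ds=\alpha$ for almost every $t$. Let
$$\xi_\Delta=(\Delta x+y)'W(\Delta)^{-1}(\Delta x+y),\qquad q_\Delta=\xi_\Delta-t't.$$
Here $\xi_\Delta$ is the squared length of the projection of $(s,t)$ on the subspace of means (2) for the given $\Delta$. If $d_\Delta(s,t)$ is the distance to that subspace, then
$$q_\Delta=s's-d_\Delta(s,t)^2\le s's.\tag{3}$$

For $k\ge2$, the measure $\nu(d\Delta)=|W(\Delta)|^{-1/2}|\Delta|^{k-2}d\Delta$ is finite, because $|W(\Delta)|^{-1/2}\le C(1+\Delta^2)^{-k/2}$. Define
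$$IL_\rho(s,t)=\int e^{\rho q_\Delta/2}\,\nu(d\Delta),\qquad IL=IL_1,\qquad LR=\sup_\Delta q_\Delta.$$
The statistic $IL$ is the one defined in Section 3.2 of MSR. The CIL test $\phi_{CIL}$ rejects when $IL(s,t)>\kappa(t)$, the $1-\alpha$ quantile of $IL(S,t)$ under the null. Since $IL$ is strictly convex in $s$, ties have probability zero and the test is similar. The CLR test is defined in the same way from $LR$. The AR test rejects for large $S'S$.

A level-$\alpha$ test is *admissible* if no other level-$\alpha$ test has at least the same power at every alternative and more at some. I call a test *strictly dominated* if another test has the same rejection probability whenever $\Delta\mu=0$ and a larger one whenever $\Delta\mu\neq0$.

## 3 Optimality of the CIL Test

The weight behind the CIL test is $|\Delta|^{k-2}d\mu\,d\Delta$. For $0<\varepsilon\le1/4$, consider the finite measure
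$$w_\varepsilon(d\Delta,d\mu)=(1-\varepsilon)^{-k/2}\exp\Big\{-\frac{\varepsilon\,\mu'W(\Delta)\mu}{2(1-\varepsilon)}\Big\}|\Delta|^{k-2}d\mu\,d\Delta.$$
Its density converges to the CIL weight as $\varepsilon\to0$. Related Gaussian weights appear in Moreira and Moreira (2019) and Andrews and Mikusheva (2022). Integrating $\mu$ out of (1) shows that the $w_\varepsilon$-average of the density of $(S,T)$ is
$$f_S(s)\,e^{-\varepsilon t't/2}\,IL_{1-\varepsilon}(s,t).\tag{4}$$

The factor $|\Delta|^{k-2}$ makes the critical value function small on average.

**Lemma 1.** *Let $k\ge2$ and $M(t)=\int IL_{1/2}(s,t)f_S(s)\,ds$. There is a constant $C$, depending only on $(k,\Sigma_0,\alpha)$, such that for $0<\varepsilon\le1/4$,*
$$\kappa(t)\le CM(t)\qquad\text{and}\qquad\int M(t)e^{-\varepsilon t't/2}dt\le C\varepsilon^{-1/2}.$$

For a similar test $\phi$, define
$$G_\varepsilon(\phi)=\int(E_{\Delta,\mu}\phi_{CIL}-E_{\Delta,\mu}\phi)\,dw_\varepsilon,$$
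$$J_\varepsilon(\phi)=\iint|\phi_{CIL}-\phi|\,|IL-\kappa|\,f_S(s)\,e^{-\varepsilon(s's+t't)/2}ds\,dt.$$
The second definition also applies at $\varepsilon=0$.

**Theorem 1.** *Let $k\ge2$, and let $\Sigma$, $\beta_0$, and $\alpha$ be arbitrary.*

*(i) There is a constant $C$ such that $G_\varepsilon(\phi)\ge J_\varepsilon(\phi)-C\sqrt\varepsilon$ for all similar tests $\phi$ and all $0<\varepsilon\le1/4$.*

*(ii) For every similar test, $\lim_{\varepsilon\to0}G_\varepsilon(\phi)=J_0(\phi)\in[0,\infty]$. The limit is zero only if $\phi=\phi_{CIL}$ almost everywhere.*

*(iii) A level-$\alpha$ test with at least the power of $\phi_{CIL}$ at every alternative equals $\phi_{CIL}$ almost everywhere. In particular, the CIL test is admissible.*

**Comments: 1.** The WAP similar test $\phi_\varepsilon$ for $w_\varepsilon$ has $G_\varepsilon(\phi_\varepsilon)\le0$. Part (i) then gives $J_\varepsilon(\phi_\varepsilon)\le C\sqrt\varepsilon$. This recovers the convergence in Theorem 3 of MSR and adds a rate.

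**2.** The measure $w_\varepsilon$ is not normalized, and its mass is of order $\varepsilon^{-k/2}$. Thus (ii) compares total weighted power: the CIL test strictly beats every other similar test under the improper weight itself.

**3.** The competitor in (iii) need not be similar or invariant. Because (iii) holds for each $\Sigma$, it also holds in the formulation of MSR, where $\Sigma$ is part of both the data and the parameter.

## 4 Inadmissibility of the CLR and AR Tests

The CLR test is invariant (MSR, Proposition 4). It is also a limit of WAP tests, as Chernozhukov, Hansen, and Jansson (2009) observe for homoskedastic errors. In general, weight $\Delta$ by $\nu$, and let $W(\Delta)^{1/2}\mu$ be uniform on a sphere of radius $\lambda$. The WAP statistic is then equivalent to
$$\lambda^{-1}\log\int E\exp(\lambda\xi_\Delta^{1/2}\omega_1)\,\nu(d\Delta),$$
where $\omega$ is uniform on the unit sphere. This tends to $(LR+t't)^{1/2}$ as $\lambda\to\infty$. The next theorem shows that these two properties do not imply admissibility.

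**Theorem 2.** *Let $k\ge3$, and suppose that*
$$\Sigma^{12}+\Sigma^{21}\ \text{ is not a scalar multiple of }\ \Sigma^{22}.\tag{5}$$
*Then the CLR test is strictly dominated, and hence inadmissible, at every level $\alpha\in(0,1)$.*

**Comments: 1.** Condition (5) holds for almost every $\Sigma$. It holds in the near-singular design of MSR, where $\Sigma^{22}$ is a multiple of $I_k$ and $\Sigma^{12}$ is a nonzero multiple of the anti-diagonal matrix of ones.

**2.** Put $\mathcal W(\beta)=(a'\otimes I_k)\Sigma^{-1}(a\otimes I_k)$. Condition (5) says that $d\mathcal W/d\beta$ is not a multiple of $\mathcal W$ at $\beta_0$. Unless $\mathcal W$ is a scalar function times a fixed matrix, two of its entries are linearly independent polynomials of degree at most two. Their Wronskian has at most two zeros, so (5) fails for at most two values of $\beta_0$.

**3.** With independent heteroskedastic errors, all blocks of $\Sigma$ are symmetric. In that case the exception in Comment 2 occurs only for Kronecker products. To see this, transform the instruments so that the fixed matrix is $I_k$. Then $\Sigma^{-1}$ has diagonal blocks $b_1I_k$ and $b_2I_k$, and upper-right block $b_3I_k+N$ with $N$ skew-symmetric. The upper-right block of $\Sigma$ is $-\{(b_1b_2-b_3^2)I_k+N^2\}^{-1}(b_3I_k+N)$, which is symmetric only if $N=0$.

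The same method applies to the AR test.

**Proposition 1.** *Let $k\ge4$ and fix $\beta_0$. For almost every $\Sigma$, the AR test is strictly dominated at every level.*

## 5 Improving a Test Near Its Boundary

By (1), rejection probabilities are, up to positive factors, integrals of $\phi f_0$ against
$$U_\theta(x,y)=\exp(m'x+n'y),\qquad\theta=(m,n)=(\Delta\mu,\mu).$$
These values of $\theta$ lie in the closed cone $\mathcal M$ of linearly dependent pairs $(m,n)$. For $\theta\in\mathcal M$, the function $U_\theta$ solves the ultrahyperbolic equations of John (1938):
$$\partial_{x_i}\partial_{y_j}U=\partial_{x_j}\partial_{y_i}U,\qquad1\le i,j\le k.\tag{6}$$
For $k\ge3$ this system is overdetermined. The values of a solution on a hypersurface may then determine its normal derivative. When this happens on the boundary of a rejection region, the test can be improved. All differential operators below are linear with smooth coefficients.

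**Lemma 2.** *Suppose a test equals $1\{\psi>0\}$ near a point of $\Gamma=\{\psi=0\}$, where $\psi$ is smooth and $\nabla_x\psi$ and $\nabla_y\psi$ are linearly independent. Suppose that near this point there are differential operators $D_1,\dots,D_k$ on $\Gamma$ with*
$$D_i(U_\theta|_\Gamma)=m_i\,U_\theta|_\Gamma\qquad\text{for all }\theta\in\mathcal M.$$
*Then the test is strictly dominated.*

To apply this to the CLR test, transform the instruments so that $\Sigma^{22}=I_k$. This preserves the test and condition (5), and makes $T=y$. Put $A=\Sigma^{12}+\Sigma^{21}$, so that (5) says $A$ is not a multiple of $I_k$. With $u=1/\Delta$, define
$$V(u)=\Sigma^{11}+uA+u^2I_k,\qquad F(u;x,y)=(x+uy)'V(u)^{-1}(x+uy).$$
Let $\Lambda(x,y)$ be the maximum of $F$ over $u\in\mathbb R\cup\{\infty\}$, where $F(\infty)=y'y$. Then $LR=\Lambda-y'y$, and the CLR test rejects when $\Lambda(x,y)>c(y)$, the null conditional quantile of $\Lambda$.

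Call $(x,y)$ *regular* if the maximizer $\hat u$ is unique and finite, with $F_{uu}(\hat u)<0$. The regular points form an open set. On it, $\Lambda$, $\hat u$, and $\hat m=V(\hat u)^{-1}(x+\hat uy)$ are analytic, and
$$\nabla_x\Lambda=2\hat m,\qquad\nabla_y\Lambda=2\hat u\hat m.$$

**Lemma 3.** *Let $k\ge3$, and suppose the CLR test is not strictly dominated. Let $\mathcal O$ be a nonempty open subset of $\{\Lambda=c\}$ consisting of regular points at which $c$ is analytic and $\hat m$ and $\nabla c$ are linearly independent. Then there is $(x^*,y^*)\in\mathcal O$ such that, near $x^*$, the function $\hat u(\cdot,y^*)$ agrees with a polynomial of degree at most two on*
$$\{x:\ \Lambda(x,y^*)=c(y^*),\ \ \nabla c(y^*)'(x-x^*)=0\}.$$

The function $c$ has no closed form. Only the following facts about it are needed.

**Lemma 4.** *The function $c$ is continuous near $0$, and $c(0)>0$. For every unit vector $e_0$, there are points $y_j\to0$ at which $c$ is analytic, $\nabla c(y_j)\ne0$, and $\nabla c(y_j)/\|\nabla c(y_j)\|\to e_0$.*

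## 6 Conclusion and Extensions

MSR recommend the CIL test over the AR and CLR tests on the basis of invariance, computation, and simulated power. The results here add a decision-theoretic reason. For $k\ge4$ and almost every variance matrix, it is the only admissible test of the three. The improvements on the other two tests are local and randomized, and I make no claim that they are numerically large.

All results concern the Gaussian model with known variance, which is the limit experiment under weak instruments. Admissibility of the CLR test remains open when $k=2$, where (6) is a single equation, and when (5) fails.

## Appendix: Proofs

Throughout, $C$ denotes a positive constant that may change from line to line.

### A.1 Proof of Lemma 1

Let $L$ be the $1-\alpha/2$ quantile of the $\chi^2_k$ distribution. Under the null, the event $\{IL(S,t)>\kappa(t),\ S'S\le L\}$ has probability at least $\alpha/2$. On this event, (3) gives $IL_{1/2}\ge e^{-L/4}IL>e^{-L/4}\kappa(t)$. Hence $\kappa(t)\le(2/\alpha)e^{L/4}M(t)$.

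Next, (2) gives $\|ET\|\le C(1+\Delta^2)^{1/2}|\Delta|^{-1}\|ES\|$ for $\Delta\neq0$. By the triangle inequality, for every $\mu$,
$$\|t\|\le\|t-ET\|+C(1+\Delta^2)^{1/2}|\Delta|^{-1}\|ES\|.$$
Minimizing over $\mu$ yields $d_\Delta(0,t)^2\ge C^{-1}t't\,\Delta^2/(1+\Delta^2)$.

We also have $d_\Delta(0,t)^2\le2s's+2d_\Delta(s,t)^2$. By (3),
$$-\frac{s's}2+\frac{q_\Delta}4=-\frac{s's+d_\Delta(s,t)^2}4\le-\frac{s's}8-\frac{d_\Delta(0,t)^2}{16}.$$
Integrating over $s$ and $t$ gives
$$\int M(t)e^{-\varepsilon t't/2}dt\le C\int\Big(\varepsilon+\frac{\Delta^2}{1+\Delta^2}\Big)^{-k/2}\nu(d\Delta)\le C\int\frac{|\Delta|^{k-2}\,d\Delta}{(\varepsilon+\Delta^2)^{k/2}}.$$
Substituting $\Delta=\sqrt\varepsilon\,v$ shows that the last integral is a finite multiple of $\varepsilon^{-1/2}$. ∎

### A.2 Proof of Theorem 1

Let $\delta=\phi_{CIL}-\phi$. Then $|\delta|\le1$ and $\delta\,(IL-\kappa)=|\delta|\,|IL-\kappa|$. By similarity, $\int\delta f_S\,ds=0$ for almost every $t$. Lemma 1 makes $\kappa(t)e^{-\varepsilon t't/2}$ integrable, so (4) gives
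$$G_\varepsilon(\phi)=\iint\delta\,(IL_{1-\varepsilon}-\kappa)\,f_S(s)\,e^{-\varepsilon t't/2}ds\,dt.\tag{7}$$

For $q\ge0$ we have $e^{(1-\varepsilon)q/2}\le e^{q/2}$. For $q<0$ and $\varepsilon\le1/4$,
$$e^{(1-\varepsilon)q/2}-e^{q/2}\le\tfrac12\varepsilon|q|e^{3q/8}\le2\varepsilon e^{q/4}.$$
These bounds and (3) show that
$$e^{-\varepsilon s's/2}IL\le IL_{1-\varepsilon}\le IL+2\varepsilon IL_{1/2}.$$
Put $\lambda=\min(1,IL_{1-\varepsilon}/IL)$, which lies in $[e^{-\varepsilon s's/2},1]$. Then
$$IL_{1-\varepsilon}-\kappa=\lambda(IL-\kappa)+r,\qquad|r|\le2\varepsilon IL_{1/2}+\tfrac12\varepsilon\,s's\,\kappa.$$

By Lemma 1, the contribution of $r$ to (7) is at most
$$\varepsilon\int\big(2M(t)+\tfrac k2\kappa(t)\big)e^{-\varepsilon t't/2}dt\le C\sqrt\varepsilon$$
in absolute value. The contribution of $\lambda(IL-\kappa)$ lies between $J_\varepsilon(\phi)$ and $J_0(\phi)$. Therefore
$$J_\varepsilon(\phi)-C\sqrt\varepsilon\le G_\varepsilon(\phi)\le J_0(\phi)+C\sqrt\varepsilon.$$
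This proves (i). Part (ii) follows by monotone convergence, since $IL\ne\kappa$ almost everywhere.

For (iii), let $\phi$ have level $\alpha$ and at least the power of $\phi_{CIL}$. Power functions are continuous, so letting $\Delta\to0$ shows that $\phi$ is similar. This reduction is due to Chernozhukov, Hansen, and Jansson (2009). Now $G_\varepsilon(\phi)\le0$ for every $\varepsilon$, and (ii) gives $\phi=\phi_{CIL}$ almost everywhere. ∎

### A.3 Proof of Lemma 2

After an orthogonal change of basis in $\mathbb R^k$, assume $\partial\psi/\partial x_1>0$. Locally the test is $1\{x_1>\gamma(z)\}$, where $z=(x_2,\dots,x_k,y)$ ranges over a small closed ball with center $z_0$ and radius $r$. Write
$$E_\theta(z)=U_\theta(\gamma(z),z),\qquad b(z)=1-\|z-z_0\|^2/r^2.$$
All integrals in $z$ are over this ball.

*Step 1: the perturbation.* The operator $D=D_1+\sum_iD_i^2$ satisfies $DE_\theta=(m_1+m'm)E_\theta$. Let $p\ge1$ bound its order, and let $D^*$ be its formal adjoint. For small $\epsilon>0$, put
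$$\chi=b^{2p},\qquad\eta=\epsilon b^p,\qquad h_\pm=\epsilon^{-2}\mp\frac{D^*\chi}{2\eta}.$$
Since $|D^*\chi|\le Cb^p$, we have $0\le h_\pm\le2\epsilon^{-2}$ when $\epsilon$ is small. With $\zeta=x_1-\gamma(z)$, define
$$\delta=h_-1\{-\eta<\zeta<0\}-h_+1\{0<\zeta<\eta\}$$
for $z$ inside the ball, and $\delta=0$ elsewhere.

The function $\delta$ is bounded and has compact support. It is nonnegative where the test accepts and nonpositive where it rejects. Adding a small positive multiple of $\delta/f_0$ to the test therefore gives another test. By (1), it suffices to show that $\int\delta U_\theta$ vanishes when $m=0$ and is positive for all other $\theta\in\mathcal M$.

For each $z$,
$$\int\delta\,d\zeta=D^*\chi,\qquad\int\zeta\delta\,d\zeta=-\chi,\qquad\int\zeta^2|\delta|\,d\zeta=\tfrac23\eta\chi.$$
Expand $U_\theta=E_\theta e^{m_1\zeta}$ to first order in $\zeta$. Then integrate by parts in $z$, which produces no boundary terms. The terms linear in $m_1$ cancel, leaving
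$$\Big|\int\delta U_\theta-m'm\int\chi E_\theta\,dz\Big|\le m_1^2\int\eta\chi e^{\eta|m_1|}E_\theta\,dz.\tag{8}$$

*Step 2: a remainder bound that is uniform in $\theta$.* The gradient $\nabla_z\log E_\theta$ is linear in $\theta$. It vanishes at $z_0$ only if $\theta$ is a multiple of $\nabla\psi$, and by hypothesis no nonzero multiple lies in $\mathcal M$. The unit vectors in $\mathcal M$ form a compact set. So, if $r$ was chosen small, there is $c_0>0$ with the following property. For each $\theta\in\mathcal M$, some unit vector $e$ satisfies $e'\nabla_z\log E_\theta\ge c_0\|\theta\|$ throughout the ball.

The map $z\mapsto\tilde z=z+(r/4)b(z)e$ sends the ball injectively into itself. Its Jacobian is at least $1/2$, and $b(\tilde z)\ge b(z)/2$. If $\epsilon\le c_0r/4$, then $E_\theta(\tilde z)\ge e^{\eta(z)|m_1|}E_\theta(z)$. Consequently,
$$\int\eta\chi e^{\eta|m_1|}E_\theta\,dz\le\epsilon4^p\int\chi(\tilde z)E_\theta(\tilde z)\,dz\le2\epsilon4^p\int\chi E_\theta\,dz.$$
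Take $\epsilon\le4^{-p-1}$ as well. Then (8) gives $\int\delta U_\theta\ge\frac12m'm\int\chi E_\theta\,dz$, and it gives $\int\delta U_\theta=0$ when $m=0$. ∎

### A.4 Proofs of Lemma 3 and Proposition 1

The idea of using commutators to obtain a differential inverse is familiar from the theory of underdetermined linear systems (Gromov, 1986).

Consider any smooth boundary $\Gamma=\{\psi=0\}$ on which $\nabla_x\psi$ and $\nabla_y\psi$ are linearly independent, and use the local coordinates of A.3. For $\theta\in\mathcal M$, write
$$U_\theta(x_1,z)=E_\theta(z)+\psi(x_1,z)\,v_\theta(x_1,z),$$
where $v_\theta$ is smooth. For a family of functions $w_\theta$ on $\Gamma$, write $w\approx0$ if $w_\theta=DE_\theta$ for a differential operator $D$ on $\Gamma$ that does not depend on $\theta$. Applying a differential operator on $\Gamma$ preserves this relation.

On $\Gamma$ we have $m_iU_\theta=\partial_{x_i}E_\theta+(\partial_{x_i}\psi)v_\theta$. Thus, if $v\approx0$ on some open set, Lemma 2 applies and the test is strictly dominated.

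Let $e$ be a smooth $\mathbb R^k$-valued field orthogonal to $\nabla_x\psi$ and $\nabla_y\psi$. The vector fields $e'\nabla_x$ and $e'\nabla_y$ are tangent to $\Gamma$. Substitute the decomposition of $U_\theta$ into (6), restrict to $\Gamma$, multiply by $e_j$, and sum over $j$. This gives
$$(e'\nabla_yv)\nabla_x\psi-(e'\nabla_xv)\nabla_y\psi+v\,\Omega e\approx0,\qquad\Omega_{ij}=\psi_{x_iy_j}-\psi_{x_jy_i}.\tag{9}$$

*Proof of Proposition 1.* For the AR test, $\psi$ is $R_1'\Sigma_{11}^{-1}R_1/2$ minus a constant, where $R_1=\Sigma_{11}x+\Sigma_{12}y$. Hence
$$\nabla_x\psi=R_1,\qquad\nabla_y\psi=\Sigma_{21}\Sigma_{11}^{-1}R_1,\qquad\Omega=\Sigma_{12}-\Sigma_{21}.$$
If the four-form $\nabla_x\psi\wedge\nabla_y\psi\wedge\Omega$ is nonzero at a boundary point, the two gradients are independent there. Moreover, $\tilde e'\Omega e\neq0$ for some fields $e,\tilde e$ orthogonal to both. Multiplying (9) by $\tilde e'$ then gives $v\approx0$.

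Take $R_1$ along the first coordinate axis. Up to a nonzero factor, the four-form is a rational function of $\Sigma_0$. It is nonzero when $\Sigma_{11}=\Sigma_{22}=I_k$ and $\Sigma_{12}$ has entries $1/2$ in positions $(1,2)$ and $(3,4)$ and zeros elsewhere. It is therefore nonzero for almost every $\Sigma_0$. ∎

*Proof of Lemma 3.* Take $\psi=(\Lambda-c)/2$ and $g=\nabla c/2$. Then $\nabla_x\psi=\hat m$ and $\nabla_y\psi=\hat u\hat m-g$. The matrix $\nabla_x\hat m$ is a Hessian, hence symmetric, so $\Omega e=-(e'\nabla_x\hat u)\hat m$ for $e$ orthogonal to $\hat m$ and $g$. Since $\hat m$ and $g$ are independent, (9) yields
$$e'\nabla_xv\approx0,\qquad(e'\nabla_y-e'\nabla_x\hat u)\,v\approx0.\tag{10}$$

Let $\mathcal L$ be the module over smooth functions generated by the operators in (10) and their iterated commutators. Each element has the form $X+h$, with $X$ a vector field on $\Gamma$ and $h$ a function, and satisfies $(X+h)v\approx0$. Shrink $\mathcal O$ to an open set on which the fields $X$ span a space of maximal, constant dimension. Choose $L_1,\dots,L_d\in\mathcal L$ whose vector fields form a frame for that space.

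Any element of $\mathcal L$ differs from a combination of the $L_i$ by multiplication by a function $h$ with $hv\approx0$. This function must vanish. Otherwise $v\approx0$ on an open set, and the test would be strictly dominated.

It follows that the fields $X-h\,\partial_\tau$ on $\mathcal O\times\mathbb R$, where $\tau$ is the extra coordinate, span an involutive distribution of rank $d$ that does not contain $\partial_\tau$. By the Frobenius theorem, they are locally tangent to a graph $\tau=\ell(x,y)$. That is, $X\ell+h=0$ for all $X+h\in\mathcal L$. In particular,
$$e'\nabla_x\ell=0,\qquad e'\nabla_y\ell=e'\nabla_x\hat u\qquad\text{for all }e\perp\hat m,g.\tag{11}$$

The map $(x,y)\mapsto(y,\zeta)$, with $\zeta=g(y)'x$, is a submersion on $\mathcal O$. The tangent vectors to its fibers are exactly the vectors $(e,0)$ with $e\perp\hat m,g$. By the first equation in (11), locally $\ell=H(y,\zeta)$ for a smooth function $H$. The second equation becomes
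$$e'\nabla_x\hat u=e'\{\nabla_yH+H_\zeta\,(\nabla g)\,x\}.$$
On a fiber, $\nabla_yH$, $H_\zeta$, and the symmetric matrix $\nabla g$ are constant. Hence $\hat u-x'\nabla_yH-\frac12H_\zeta\,x'(\nabla g)x$ is locally constant on the fiber. ∎

### A.5 Proof of Lemma 4

For a unit vector $\omega$, write $\omega'V(u)\omega=(u+\omega'A\omega/2)^2+\tau(\omega)^2$, with $\tau(\omega)>0$. For $r>y'y$, we have $\Lambda\le r$ if and only if $\omega'(x+uy)\le(r\,\omega'V(u)\omega)^{1/2}$ for all $\omega$ and $u$. Minimizing over $u$ shows that $K(r,y)=\{x:\Lambda(x,y)\le r\}$ is the convex body
$$\{x:\omega'x\le\sigma(\omega;r,y)\text{ for all }\omega\},\qquad\sigma=\tau(\omega)\sqrt{r-(\omega'y)^2}+\tfrac12(\omega'y)(\omega'A\omega).$$
Under the null, $x$ given $y$ is $N(\Sigma^{12}y,\Sigma_{11}^{-1})$. Let $\gamma$ be the $N(0,\Sigma_{11}^{-1})$ distribution, and put
$$p(r,y)=\gamma\big(K(r,y)-\Sigma^{12}y\big).$$
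Since $K(r,0)=\sqrt r\,K(1,0)$, we have $c(0)>0$ and $p(c(0),0)=1-\alpha$. We work near $(c(0),0)$, where $\sigma>0$.

*Step 1: $c$ is continuously differentiable near $0$.* The radial function of $K(r,y)$ in a direction $v$ is the reciprocal of $\max_\omega\omega'v/\sigma(\omega;r,y)$. It is Lipschitz in $(r,y)$, uniformly in $v$. The maximizers are outer normals to $K(r,y)$, so for each $(r,y)$ the maximizer is unique for almost every $v$.

For such $v$, the envelope theorem gives differentiability in $(r,y)$, and the maximizers at nearby parameter values converge to this one. Write $p$ in polar coordinates and apply dominated convergence. It follows that $p$ is $C^1$ with $\partial_rp>0$. The implicit function theorem shows that $c$ is $C^1$.

*Step 2: $c(y)>c(0)$ for small $y\ne0$.* We have $K(r,-y)=-K(r,y)$. Gaussian measures are log-concave (Prékopa, 1973), so
$$p(r,y)\le\gamma\big(\tfrac12K(r,y)+\tfrac12K(r,-y)\big).$$
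The set on the right is contained in
$$\{x:\omega'x\le\tau(\omega)\sqrt{r-(\omega'y)^2}\text{ for all }\omega\},$$
which is a closed subset of $K(r,0)$. It omits the boundary point of $K(r,0)$ in the direction $y$, because a constraint that binds there has $\omega'y>0$. Hence $p(r,y)<p(r,0)$, which proves the claim.

*Step 3: $c$ is analytic on a dense open subset of a neighborhood of $0$.* I use two published results.

- Parameterized integrals of integrable, globally subanalytic functions are polynomials in globally subanalytic functions and their logarithms (Comte, Lion, and Rolin, 2000; Cluckers and Miller, 2011, Theorem 1.3). They are therefore definable in the structure $\mathbb R_{an,\exp}$.
- A function on an open set that is definable in $\mathbb R_{an,\exp}$ is analytic on a dense open subset (van den Dries and Miller, 1994).

For $(r,y)$ in a small closed box, the sets $K(r,y)$ form a bounded semialgebraic family, and the normal density is analytic. Thus $p$ is definable. So is $c$, the unique solution of $p(c,y)=1-\alpha$.

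*Step 4: the gradient direction.* Take any small closed ball centered at $0$. By Step 2, for small $\lambda>0$ the function $c(y)-\lambda e_0'y$ has an interior minimizer on this ball. By Step 1, $\nabla c=\lambda e_0$ there. By Steps 1 and 3, there are points arbitrarily close to it at which $c$ is analytic and the direction of $\nabla c$ is arbitrarily close to $e_0$. Shrinking the ball completes the proof. ∎

### A.6 Proof of Theorem 2

Suppose that (5) holds and the CLR test is not strictly dominated.

*Step 1: regular points exist at $y=0$.* Let $\lambda>0$ be the minimum of $\omega'V(u)\omega$ over unit vectors $\omega$ and real $u$, attained at $(\omega_0,u_0)$. Then $V(u_0)\omega_0=\lambda\omega_0$ and $u_0=-\omega_0'A\omega_0/2$. For real $u$, put $m=V(u)^{-1}\omega_0$ and $u_m=-m'Am/(2m'm)$. Then
$$F(u;\omega_0,0)=2\omega_0'm-m'V(u)m\le\frac1\lambda-\lambda\Big\|m-\frac{\omega_0}\lambda\Big\|^2-\|m\|^2(u-u_m)^2.$$
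The map $m\mapsto u_m$ is smooth near $\omega_0/\lambda$, where it equals $u_0$. So $F$ attains its maximum $1/\lambda$ only at $u_0$, and falls at least quadratically near $u_0$. Thus $(\omega_0,0)$ is regular.

*Step 2: a point and a plane.* The function $\hat u(\cdot,0)$ is not constant near $\omega_0$. Otherwise the quadratic form $F_u(u_0;\cdot,0)$ would vanish on an open set, forcing $A=-2u_0I_k$ and contradicting (5). By homogeneity, there is a regular point $(x^\circ,0)$ with $\Lambda=c(0)$ and $\nabla_x\hat u\ne0$.

At this point, $(x^\circ)'\nabla_x\hat u=0$ and $(x^\circ)'\hat m=c(0)>0$. So $\hat m$ and $\nabla_x\hat u$ are linearly independent. Choose a two-dimensional subspace $P\subset\mathbb R^k$ such that:

- (a) $\hat m$ and $\nabla_x\hat u$ remain independent as linear functionals on $P$;
- (b) the form $z'Az$ is not a multiple of $z'z$ on $P$.

Each condition holds on a dense open set of planes. Let $\eta_1,\eta_2$ be an orthonormal basis of $P$, and define
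$$X=(\hat m'\eta_2)\,\eta_1'\nabla_x-(\hat m'\eta_1)\,\eta_2'\nabla_x.$$
At $y=0$, the integral curve of $X$ through $x^\circ$ is an analytic arc in $\{\Lambda=c(0)\}\cap(x^\circ+P)$. By (a), $\hat u$ is not constant on it.

*Step 3: a polynomial relation on the arc.* Since $k\ge3$, there is a unit vector $e_0\perp P$. By (a), it is not parallel to $\hat m(x^\circ,0)$. Apply Lemma 4 with this $e_0$. Then apply Lemma 3 to small pieces of the boundary near $x^\circ$, over the resulting values of $y$. This gives points $(x_j,y_j)\to(x^\circ,0)$ that satisfy the conclusion of Lemma 3, with $\nabla c(y_j)/\|\nabla c(y_j)\|\to e_0$.

Choose orthonormal pairs orthogonal to $\nabla c(y_j)$ that converge to $(\eta_1,\eta_2)$, and define $X_j$ from them in the same way as $X$. Along the integral curve of $X_j$ through $x_j$, we have $b_j\hat u=N_j$. Here $b_j$ is a scalar, and $N_j$ is a real polynomial of degree at most two in the two plane coordinates of $x-x_j$. Normalize the coefficient vector of $(b_j,N_j)$ to have length one, and pass to a convergent subsequence with limit $(b,N)\neq0$.

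For every $i\ge0$, the function $X_j^i(b_j\hat u-N_j)$ vanishes at $(x_j,y_j)$. Therefore $X^i(b\hat u-N)$ vanishes at $(x^\circ,0)$. By analyticity, $b\hat u=N$ along the arc of Step 2.

*Step 4: the relation is impossible.* Let $z$ range over the complexification of $P$, with primes denoting transposition without conjugation, and put $x=x^\circ+z$. By Steps 2 and 3, the system
$$\det V(u)\ne0,\qquad F(u;x,0)=c(0),\qquad F_u(u;x,0)=0,\qquad N(z)=bu\tag{12}$$
has a solution for infinitely many $u$. By Chevalley's theorem, the set of $u\in\mathbb C$ for which it has a solution is either finite or has finite complement. So (12) has a complex solution $z=z(u)$ for every large real $u$.

As $u\to\infty$,
$$u^2V(u)^{-1}=I_k-\frac Au+O(u^{-2}),\qquad-\frac{u^3}2\frac d{du}V(u)^{-1}=I_k-\frac{3A}{2u}+O(u^{-2}).$$
Substituting these into the two middle equations of (12) and solving gives
$$x'Ax=2c(0)u^3+O(\|x\|^2/u),\qquad x'x=3c(0)u^2+O(\|x\|^2/u^2).\tag{13}$$

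The complex zeros of $z'z$ are the multiples of $\eta_1\pm i\eta_2$. A real quadratic form on $P$ that vanishes at a nonzero such point is a multiple of $z'z$. So (b) implies $|z'z|+|z'Az|\ge C^{-1}\|z\|^2$. Together with (13), this shows that $\|z\|$ is of exact order $u^{3/2}$, and that
$$z'z=3c(0)u^2+O(u^{3/2}).\tag{14}$$
Along a sequence $u\to\infty$, the vector $z/\|z\|$ therefore converges to some $\omega\ne0$ with $\omega'\omega=0$.

Split $N=N_2+N_1+N_0$ into homogeneous parts, and consider the equation $N(z)=bu$.

1. It gives $N_2(z)=O(u^{3/2})$, so $N_2(\omega)=0$. Hence $N_2$ is a multiple of $z'z$, and (14) forces $N_2=0$.
2. It then gives $N_1(z)=O(u)$, so $N_1(\omega)=0$. Since $N_1$ is real, and the real and imaginary parts of $\omega$ span $P$, we get $N_1=0$.
3. Finally, $N_0=bu$ for all large $u$, so $N_0=b=0$.

This contradicts $(b,N)\ne0$. ∎
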